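\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\mb}{\mathbf}
\newcommand{\Make}{\mathsf{Make}}
\newcommand{\Branch}{\mathsf{Branch}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\Watch}{\mathsf{Watch}}
\newcommand{\cv}{{\downarrow}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title{Initial segments below generalized high degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that if $\mb x$ is generalized high, then every bounded upper semilattice with a $\Sigma^0_2(\mb x)$-presentation that decides zero is an initial segment of the Turing degrees below $\mb x$. If $\mb x\geq\mb 0'$ and the semilattice is nontrivial, the top of the segment can be given jump $\mb x$. The hypothesis on zero cannot be omitted, even for lattices and $\mb x\geq\mb 0'$.
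\end{abstract}

\maketitle

\section{Introduction}

Which upper semilattices occur as principal ideals $[\mb 0,\mb g]$ with $\mb g$ below a given Turing degree $\mb x$? Answers to this question are phrased in terms of presentations, so these are defined first. As in \cite{KH}, a \emph{busl} is an upper semilattice with a least element $0$ and a greatest element $1$.

\begin{df}
A \emph{$\Sigma^0_1(\mb y)$-presentation} of a busl $L$ is a surjection $\eta:\omega\to L$ such that the relation $\eta(i)\leq\eta(j)$ is r.e.\ in $\mb y$, and a name for $\eta(i)\vee\eta(j)$ can be found from $i,j$ recursively in $\mb y$. It \emph{decides zero} if $\eta^{-1}(0)$ is recursive in $\mb y$. A \emph{$\Sigma^0_2(\mb x)$-presentation} is a $\Sigma^0_1(\mb x')$-presentation; thus it decides zero if $\eta^{-1}(0)$ is recursive in $\mb x'$.
\end{df}

Listing the indices of the total functions recursive in $G\in\mb g$ gives a $\Sigma^0_1(\mb g'')$-presentation of $[\mb 0,\mb g]$, called the \emph{standard} one.

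Spector \cite{Sp} constructed a minimal degree below $\mb 0''$, and Sacks \cite{Sa} one below $\mb 0'$. Lachlan and Lebeuf \cite{LL} realized every countable busl as an initial segment, and Lerman \cite[Chapter XII]{Le} developed a method for constructing initial segments below $\mb 0'$. Building on this work, Kjos-Hanssen proved the following; see \cite[Theorem 2.3]{KH} and \cite{KHt}.

\begin{thm}[Kjos-Hanssen]\label{old}
Let $\mb x=\mb 0'$ or $\mb x\geq\mb 0''$. Every $\Sigma^0_2(\mb x)$-presentable busl is isomorphic to $[\mb 0,\mb g]$ for some $\mb g<\mb x$.
\end{thm}

The two cases have separate proofs. One needs a recursive approximation to $\mb g$, and the other needs the oracle $\mb 0''$. For minimal degrees there is no such gap. Cooper \cite{Co} showed that every $\mb x\geq\mb 0'$ is the jump of a minimal degree. Jockusch \cite{Jo} found a minimal degree below every \emph{generalized high} (GH$_1$) degree, that is, every $\mb x$ with $\mb x'=(\mb x\cup\mb 0')'$. This class contains all degrees above $\mb 0'$ and all high degrees below $\mb 0'$. Later, Ellison and Lewis \cite{EL} showed that every GH$_1$ degree is a join of two minimal degrees. Initial segments with prescribed double jumps were studied by Gabay \cite{Ga}.

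Here the theorems of Cooper and Jockusch are extended to all busls with a $\Sigma^0_2(\mb x)$-presentation that decides zero. It is also shown that Theorem \ref{old}, with no hypothesis on zero, fails for some $\mb x>\mb 0'$.

Throughout, $K$ is the halting set and $m_K(n)$ is the stage by which the enumeration of $K\restriction n$ is complete. The $e$th Turing functional is $\Phi_e$, and $\varphi_e$ is the $e$th partial recursive function. For a string $\sigma$, a computation $\Psi^\sigma(n)\cv$ has argument, queries and running time below $|\sigma|$. Two partial functions \emph{conflict} if at some argument both are defined and they differ. Two known facts are used.
\begin{enumerate}
\item[(F1)] If $[\mb 0,\mb g]$ is a lattice, then $\mb g''=(\mb g\cup\mb 0')'$ (Jockusch and Posner \cite{JP}).
\item[(F2)] If $\mb g$ computes a function $h$ with $h(n)\geq m_K(n)$ for infinitely many $n$, then $\mb g$ computes a 1-generic set (Downey, Jockusch and Stob \cite{DJS}). No column of such a set is recursive in the join of the others, so $[\mb 0,\mb g]$ then contains a chain of type $\mathbb Q$.
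\end{enumerate}

\section{Results and applications}

The two main results are proved in Sections \ref{pos} and \ref{neg}.

\begin{thm}\label{main}
Let $\mb x$ be \textup{GH}$_1$, and let $L$ be a busl with a $\Sigma^0_2(\mb x)$-presentation that decides zero. Then $L\cong[\mb 0,\mb g]$ for some $\mb g<\mb x$. If $\mb x\geq\mb 0'$ and $L$ has more than one element, then $\mb g$ can be chosen with
\[
\mb g'=\mb g\cup\mb 0'=\mb x .
\]
\end{thm}

\begin{thm}\label{counter}
There are a degree $\mb x>\mb 0'$ and a $\Sigma^0_2(\mb x)$-presentable bounded lattice which is not isomorphic to $[\mb 0,\mb g]$ for any $\mb g\leq\mb x$.
\end{thm}

Theorem \ref{main} applies to every busl with a copy recursive in $\mb x'$, and in particular to every finite lattice. The class GH$_1$ cannot be replaced by the next jump class, since some high$_2$ degree bounds no minimal degree \cite{Le2}.

For $\mb x=\mb 0'$ and $\mb x\geq\mb 0''$, Theorem \ref{main} adds control of the jump to Theorem \ref{old}, but it does not cover presentations that fail to decide zero. Exactly which degrees satisfy the unrestricted conclusion of Theorem \ref{old} is not determined here.

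The first application carries the characterization in \cite[Corollary 2.5]{KH} over to all generalized high degrees, for a class that includes every bounded lattice with a new least element adjoined.

\begin{cor}
Let $\mb x$ be \textup{GH}$_1$. Let $L$ be a bounded lattice with finitely many atoms, in which every nonzero element bounds an atom. The following are equivalent.
\begin{enumerate}
\item[(i)] $L$ is $\Sigma^0_2(\mb x)$-presentable.
\item[(ii)] $L\cong[\mb 0,\mb g]$ for some $\mb g<\mb x$.
\end{enumerate}
\end{cor}

\begin{proof}
In a $\Sigma^0_2(\mb x)$-presentation, being below $0$ and being above an atom are complementary conditions, both r.e.\ in $\mb x'$. So the presentation decides zero and Theorem \ref{main} applies. Conversely, (ii) and (F1) give $\mb g''\leq(\mb x\cup\mb 0')'=\mb x'$, so the standard presentation witnesses (i).
\end{proof}

The second application characterizes the principal ideals whose top has a given jump. It needs no lattice hypothesis.

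\begin{cor}
Let $\mb x\geq\mb 0''$, or more generally let $\mb x\geq\mb 0'$ and $\mb x'=(\mb x\cup\mb 0'')'$. For a busl $L$ with more than one element, the following are equivalent.
\begin{enumerate}
\item[(i)] $L$ has a $\Sigma^0_2(\mb x)$-presentation that decides zero.
\item[(ii)] $L\cong[\mb 0,\mb g]$ for some $\mb g$ with $\mb g'=\mb x$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main} gives (ii) from (i). If $\mb g'=\mb x$, the standard presentation is $\Sigma^0_2(\mb x)$. A total $\Phi_e^G$ is recursive iff some total $\varphi_i$ does not conflict with it. This condition is r.e.\ in $\mb g'\cup\mb 0''$, hence recursive in $\mb x'$.
\end{proof}

The last application, and Theorem \ref{counter}, use a variant of Shore's coding by an effectively generated sequence \cite{Sh}.

\begin{lem}\label{code}
For each coinfinite $A\subseteq\omega$ there is a bounded lattice $L(A)$, with elements $c_n$ such that $c_n=0$ iff $n\in A$, which has the following properties.
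\begin{enumerate}
\item $L(A)$ has no chain of type $\mathbb Q$.
\item If $A$ is r.e.\ in $\mb y$, then $L(A)$ has a $\Sigma^0_1(\mb y)$-presentation. If $A$ is recursive in $\mb y$, this presentation decides zero.
\item In any $\Sigma^0_1(\mb y)$-presentation of $L(A)$, a name for $c_n$ can be found from $n$ recursively in $\mb y$.
\end{enumerate}
\end{lem}

\begin{proof}
Take points $d_k$ ($k\in\omega$) and $e_0,\dots,e_3$, and lines
\[
\{d_k,d_{k+1},e_{k\bmod 2}\},\quad \{d_k,e_2\},\quad\{d_k,e_3\},\quad f_i=\{d_k: k\bmod 2=i\}\ \ (i<2).
\]
Two lines share at most one point. So the points and lines, together with $0$ and $1$, form a recursive lattice $M$ of finite height. Define a monotone map $\beta$ on $M$ by $\beta(\{d_k,e_2\})=\{k\}$, $\beta(\{d_k,e_3\})=\omega\setminus\{k\}$, $\beta(1)=\omega$, and $\beta(m)=\emptyset$ otherwise.

Let $L(A)$ consist of the pairs $(m,B\setminus A)$, where $m\in M$ and $B\supseteq\beta(m)$ is finite or cofinite. Order and meet are componentwise. The join of the elements named by $(m,B)$ and $(m',B')$ is named by $(m\vee m',B\cup B'\cup\beta(m\vee m'))$. The first of these elements is below the second iff $m\leq m'$ and $B\setminus B'$ is a finite subset of $A$. This gives (2). A chain of type $\mathbb Q$ would have a subchain of type $\mathbb Q$ with constant first component. There is no such chain of finite or cofinite subsets of $\omega\setminus A$, so (1) holds.

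Identify $m$ with $(m,\emptyset)$ when $\beta(m)=\emptyset$. Put $c_n=(0,\{n\}\setminus A)$ and $q=(0,\omega\setminus A)$. Consider the following inequalities in $y_0,\dots,y_n,z$:
\begin{gather*}
y_0\leq d_0,\qquad y_{k+1}\leq y_k\vee e_{k\bmod 2},\qquad y_{k+1}\leq f_{(k+1)\bmod 2}\quad(k<n),\\
z\leq q,\qquad z\leq y_n\vee e_2,\qquad q\leq z\vee y_n\vee e_3 .
\end{gather*}
They are satisfied by $y_k=d_k$ and $z=c_n$. In any solution $y_k\leq d_k$ by induction, so $z\leq c_n$, and the last inequality then forces $z=c_n$. Only finitely many parameters occur, so a search for a solution proves (3).
\end{proof}

The lowness conjecture \cite[Conjecture 2.7]{KH}, in its unrelativized form, concerns $\mb x=\mb 0'$ and $\mb x\geq\mb 0''$. It asserts that a lattice $[\mb 0,\mb g]$ with $\mb g\leq\mb x$ and $\mb g'=\mb g\cup\mb 0'$ is $\Sigma^0_1(\mb x)$-presentable. It was proposed as a route to rigidity above $\mb 0'$; full rigidity has since been announced in \cite{OA}. The conjecture fails at every degree in its range.

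\begin{cor}
For every $\mb x\geq\mb 0'$ there is $\mb g$ with $\mb g'=\mb g\cup\mb 0'=\mb x$ such that $[\mb 0,\mb g]$ is a lattice with no $\Sigma^0_1(\mb x)$-presentation.
\end{cor}

\begin{proof}
Let $X\in\mb x$ and $A=\omega\setminus X'$, and apply Theorem \ref{main} to $L(A)$. By Lemma \ref{code}(3), a $\Sigma^0_1(\mb x)$-presentation would make $A$ r.e.\ in $X$.
\end{proof}

\section{Proof of the realization theorem}\label{pos}

First a recursive construction is described which depends on neither $L$ nor $\mb x$. It generates a tree of processes, called nodes, each extending a finite approximation to a family of functions $G_t$. A node that needs a computation starts a child, and waits for the computation to appear among the descendants of that child. Afterwards $\mb x$ is used to choose a path through the tree. If a wait never ends, the path moves to the child and profits from the failure.

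\subsection*{Contexts and frames}
A map between finite lattices is \emph{admissible} if it preserves $0$, $1$ and $\vee$, and sends nonzero elements to nonzero elements. A \emph{context} is a sequence $\gamma=(\kappa_0,\dots,\kappa_n)$ of \emph{entries}. Each entry carries a finite lattice, and each entry after the first carries an admissible map from the preceding lattice to its own. The entry $\kappa_0$ is fixed and carries $\{0,1\}$. Every other entry is introduced at one particular node, as the successor of one particular context. Entries introduced at different nodes are distinct, even if they carry the same data.

Let $P_\gamma$ be the last lattice of $\gamma$. The set $I(\gamma)$ of \emph{coordinates} consists of the pairs $t=(\kappa_i,c)$, with $c$ a nonzero element of the lattice of $\kappa_i$. Put $o=(\kappa_0,1)$. The \emph{type} $|t|$ of $t$ in $\gamma$ is the image of $c$ in $P_\gamma$; it is never $0$. The sets
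\[
I_b=\{t\in I(\gamma):|t|\leq b\}\qquad(b\in P_\gamma)
\]
are called \emph{$\gamma$-closed}. They include $\emptyset$ and are closed under intersection. If $\delta$ is an initial segment of $\gamma$, then $I_b\cap I(\delta)$ is $\delta$-closed, because the preimage of an ideal is an ideal.

An entry following $\gamma$ is of one of three kinds. A \emph{plain} entry has no further data. A \emph{splitting} entry specifies a functional $\Psi$ and a coordinate $t\in I(\gamma)$. A \emph{call} entry specifies an element $b\in P_\gamma$, and with it the set $I_b\subseteq I(\gamma)$. Entries of the last two kinds carry $P_\gamma$ and the identity map.

A \emph{tuple} $p$ assigns a string $p_t\in\omega^{<\omega}$ to every coordinate of every context, with almost all strings empty. Extension, written $\preceq$, is coordinatewise.

\begin{df}
A \emph{$\gamma$-draft} consists of a finite nonempty set $S$, a map $d:S^2\to P_\gamma$, and tuples $p(u)$ for $u\in S$, subject to two conditions.
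\begin{enumerate}
\item For each $c\in P_\gamma$, the relation $c\leq d(u,v)$ is an equivalence relation. When $c=|t|$ it is written $u\sim_t v$.
\item If $t\in I(\gamma)$ and $u\sim_t v$, then $p(u)_t=p(v)_t$.
\end{enumerate}
To \emph{seal} the draft, choose a serial number $k$ larger than all earlier ones. For each $u\in S$ and $t\in I(\gamma)$, append to $p(u)_t$ one symbol coding $k$ and the $\sim_t$-class of $u$. The result is a \emph{$\gamma$-frame}, and its tuples are its \emph{points}. The frame \emph{consumes} the pairs $(t,p(u)_t)$, $t\in I(\gamma)$, of the draft.
\end{df}

A $\gamma$-draft is also a draft for each initial segment of $\gamma$, with the same relations $\sim_t$. New strings will arise only by sealing. Hence serial numbers increase along every string, and in a given coordinate a symbol determines the whole string up to that symbol. In a frame, $p(u)_t$ and $p(v)_t$ are incomparable when $u\not\sim_t v$.

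Suppose $p$ is a point of a $\gamma$-frame and $p_t\preceq r_t$ for all $t\in I_b$. The \emph{graft} $p[r/b]$ is the tuple that agrees with $r$ on $I_b$ and with $p$ elsewhere. Given a $\gamma$-frame $(S,d,p)$, an element $z\in S$ and a tuple $r\succeq p(z)$, to \emph{install $r$ at $z$} is to replace each $p(w)$ by $p(w)[r/d(w,z)]$. The result is a $\gamma$-draft, since in coordinate $t$ exactly the $\sim_t$-class of $z$ receives $r_t$.

\subsection*{Nodes and calls}
Each \emph{node} has a tuple called its \emph{base}, a context, and one of the tasks $\Branch$, $\Diag$, $\Watch$ defined below. The root has empty base, context $(\kappa_0)$ and task $\Branch$. The programs of all nodes are dovetailed, one action at a time. The \emph{subtree} of a node consists of the node and its descendants.

A node that has formed a $\gamma$-frame $(S,d,p)$ may make a \emph{call} at $z\in S$. It creates a child with base $p(z)$, task $\Branch$ and context $\gamma\kappa$, where $\kappa$ is a new call entry with parameter $b$. Then it waits. Nodes in the subtree of the child will make \emph{offers} to $\kappa$; an offer is a pair $(q^1,q^2)$ of points of a $\gamma$-frame. There are two kinds of call.

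A \emph{simple call} has $b=0$ and specifies an r.e.\ property of tuples that is preserved by extension. It searches for an offer in which $q^2$ has the property, and returns $q^2$.

A \emph{pair call for $(\Psi,t,b)$} searches for two offers $(q^1,q^2)$, $(r^1,r^2)$ and a number $n$ such that
\[
q^1_s\preceq r^2_s\ \text{ for all }s\in I_b,\qquad \Psi^{q^1_t}(n)\cv\neq\Psi^{r^2_t}(n)\cv .
\]
It returns $n$ and the tuples $r_0=q^1[r^2/b]$ and $r_1=r^2$. These agree on $I_b$ and give different values to $\Psi$ at $n$.

A call returns at most once. The subtree of the child goes on running after the return.

\subsection*{Making a frame}
All frames are produced by a procedure $\Make(\gamma)$, defined by recursion on $\gamma$. Its input is a $\gamma$-draft. If it terminates, its output is a $\gamma$-frame on the same $(S,d)$, whose tuples extend those of the input and are unchanged outside $I(\gamma)$.

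For the context $(\kappa_0)$, the draft is simply sealed. The procedure $\Make(\gamma\kappa)$ performs one of the following, and then seals the result as a $\gamma\kappa$-draft.

\smallskip
(a) If $\kappa$ is plain, run $\Make(\gamma)$.

\smallskip
(b) If $\kappa$ is a call entry with parameter $b$, form a draft on $S\times\{0,1,2\}$ by
\[
p(u,i)=p(u),\qquad d((u,i),(v,j))=d(u,v)\wedge d_{ij},
\]
where $d_{ii}=1$, $d_{01}=d_{10}=b$, and $d_{ij}=0$ otherwise. Run $\Make(\gamma)$ on it, obtaining points $q^i(u)$. For each $u$, offer $(q^1(u),q^2(u))$ to $\kappa$. Continue with the tuples $q^0(u)$.

\smallskip
(c) If $\kappa$ is a splitting entry $(\Psi,t)$, let $a=|t|$ and run $\Make(\gamma)$. Then treat in turn each pair $u,v\in S$ with $u\not\sim_t v$, as follows.
\begin{enumerate}
\item Adjoin to the current draft an element $z$ with $p(z)=p(u)$ and $d(z,w)=a\wedge d(u,w)$ for $w\in S$. Run $\Make(\gamma)$ on the enlarged set $S'$. Put $b=d(z,v)$, and note that $b<a$.
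\item Make a pair call for $(\Psi,t,b)$ at $z$. Let it return $n,r_0,r_1$.
\item Take two copies of the frame on $S'$, and install $r_i$ at $z$ in copy $i$. Glue the copies at $v$ by setting
\[
d((w,0),(w',1))=d(w,v)\wedge d(v,w').
\]
Run $\Make(\gamma)$ on the resulting draft on $S'\times\{0,1\}$.
\item Make a simple call at $(v,0)$ for a tuple $r$ with $\Psi^{r_t}(n)\cv$, and install $r$ at $(v,0)$. Choose $i$ such that $\Psi^{(r_i)_t}(n)\neq\Psi^{r_t}(n)$. Keep only $S\times\{i\}$, identified with $S$.
\end{enumerate}

Step (3) does produce a draft. For each $c$, gluing merges just the two copies of the $c$-class of $v$. The two copies of $v$ have the same tuple, because $r_0$ and $r_1$ agree on $I_b$ and $b=d(z,v)$. After step (4), the $t$-string of $u$ extends $(r_i)_t$, since $u\sim_t z$. The $t$-string of $v$ is $r_t$. So $\Psi$ gives conflicting results on these two strings.

\subsection*{The tasks}
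Consider a node with context $\gamma$.

\smallskip
$\Branch$. An \emph{instruction} is one of the following:
\begin{itemize}
\item do nothing;
\item shorten the context to a given positive length;
\item append a new plain or splitting entry with given data;
\item assign the task $\Diag(e,s,t)$ or $\Watch(e)$.
\end{itemize}
Instructions are coded by numbers, with $0$ coding the first. An instruction is \emph{available} if it makes sense for $\gamma$ and its code is at most the depth of the node. Form a draft with one element for each pair consisting of an available instruction and a bit. All its tuples equal the base, and $d=0$ between distinct elements. Run $\Make(\gamma)$. Then create one child, called an \emph{exit}, for each element, with the corresponding point as base. The child has context $\gamma$ and task $\Branch$, except as its instruction directs.

\smallskip
$\Diag(e,s,t)$. Here $s\in I(\gamma)$, $t\in I(\gamma)\cup\{*\}$ and $|s|\not\leq|t|$. The dummy $*$ has type $0$, and $\Phi_e$ applied to coordinate $*$ means $\varphi_e$. Run $\Make(\gamma)$ on two copies $u,v$ of the base with $d(u,v)=|t|$. Choose $n$ at which the two resulting $s$-strings differ. Make a simple call at $u$ for $r$ with $\Phi_e^{r_t}(n)\cv$, and install $r$ at $u$. Choose one of the two tuples whose $s$-string differs from $\Phi_e^{r_t}$ at $n$. Create a child with this base, with task $\Branch$, and with context $\gamma$ followed by a new plain entry carrying the identity map.

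\smallskip
$\Watch(e)$. Create a \emph{first child} with the same base and context, and task $\Branch$. A proper descendant $\mu$ is \emph{live} for the watching node if none of the calls through which it descends from that node has returned. Just before any node $\mu$, with base $p$, performs its first action, the following test is made. Does $\mu$ have an ancestor with some task $\Watch(e)$ which has not fired, for which $\mu$ is live, and for which $\Phi_e^{p_o}(e)\cv$? If so, the one nearest the root \emph{fires}. All its existing proper descendants are stopped forever. It then creates a \emph{second child} with base $p$, task $\Branch$, and the context of the watching node.

\smallskip
This completes the recursive construction. The contexts of nodes and frames in the subtree of $\mu$ involve only entries from the context of $\mu$ and entries introduced in that subtree. An entry occurs only in the subtree of the node at which it was introduced.

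\subsection*{Properties of the construction}

\begin{lem}\label{basic}
\begin{enumerate}
\item Every base or tuple formed in the subtree of $\mu$ extends the base of $\mu$, and the added symbols come from frames sealed in that subtree.
\item A run of $\Make$ by a node that is never stopped terminates, unless one of its calls fails to return.
\item Suppose $\gamma$ contains a splitting entry $(\Psi,t)$. In any $\gamma$-frame, $\Psi^{p(u)_t}$ and $\Psi^{p(v)_t}$ conflict whenever $u\not\sim_t v$.
\item Suppose $\gamma$ contains a call entry $\kappa$ with associated set $I_b$, and $\Make(\gamma)$ turns a tuple $p$ into $p^+$. Then some offer $(q^1,q^2)$ to $\kappa$ satisfies $p\preceq q^1$, $p\preceq q^2$, and $q^1_s\preceq p^+_s$ for all $s\in I_b$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by induction on time, since a call takes strings only from the subtree of the called node, and a watching node only from its own subtree. In particular, returned tuples extend the point at which the call was made, so all the installations are legitimate.

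The other parts follow by induction on $\gamma$. Each clause has finitely many steps, which gives (2). Parts (3) and (4) are established by clauses (c) and (b) when the entry in question is last. They pass from $\gamma$ to a context one longer, because each clause begins by running $\Make(\gamma)$ on a draft containing the input, and the final tuples extend the corresponding outputs of that run.
\end{proof}

The next lemma will supply the Turing reductions required by the order and join of $L$.

\begin{lem}\label{coherent}
Let the last entry of $\delta$ be introduced at $\mu$, where $\mu$ is the root if $\delta=(\kappa_0)$. Let $q$ be a point of a frame $C$ whose context extends $\delta$. For every base or tuple $p$ formed in the subtree of $\mu$, the set
\[
J(p)=\{t\in I(\delta):q_t\preceq p_t\}
\]
is $\delta$-closed.
\end{lem}

\begin{proof}
Use induction on time, noting that $t\in J(p)$ iff the last symbol of $q_t$ occurs in $p_t$. For tuples formed before $C$, including the base of $\mu$, the set $J(p)$ is empty. If $p$ and $q$ are the points of $C$ at $u$ and $v$, then $J(p)=I_{d(u,v)}\cap I(\delta)$. Sealing any other frame leaves $J$ unchanged.

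It remains to consider a graft $p[r/b]$, formed when a call from a $\gamma$-frame returns. The symbols added to $p$ come from the subtree of the called node. If $\gamma$ does not extend $\delta$, then $C$ is not sealed in that subtree, so $J(p[r/b])=J(p)$.

Suppose $\gamma$ extends $\delta$. If the frame of $p$ is $C$ or is later than $C$, then all added symbols are later than $C$, and again $J$ is unchanged. Otherwise $J(p)=\emptyset$, and $J(p[r/b])=J(r)\cap I_b$ is $\delta$-closed.
\end{proof}

The following lemma keeps different branches of the construction from interfering with each other. It depends on the fact that no coordinate has type $0$.

\begin{lem}\label{once}
No pair $(t,\sigma)$ is consumed by two frames.
\end{lem}

\begin{proof}
Each pair that has been created and not consumed is assigned to a single node, its \emph{holder}, by these rules.
\begin{itemize}
\item The pairs $(t,\emptyset)$ belonging to a new entry are held by the node at which it is introduced. The new pairs of a frame are held by the node that sealed it.
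\item When a child with base $p$ is created from a $\gamma$-frame, the pairs $(t,p_t)$ with $t\in I(\gamma)$ pass to the child. The same holds for the final child of a $\Diag$ node with context $\gamma$, and for either child of a $\Watch$ node with context $\gamma$.
\item When an offer is made in (b), the pairs $(t,q^2_t)$ for $t\in I(\gamma)$ and $(t,q^1_t)$ for $t\in I(\gamma)\setminus I_b$ pass to the caller. They are used only if that call returns them.
\end{itemize}
It suffices to check two statements by induction on time. First, a node that starts $\Make(\gamma)$ on a draft, or seals a $\gamma$-draft, holds all the pairs of the draft with $t\in I(\gamma)$. Second, a node gives away only pairs that it holds, except that a firing takes pairs from nodes that it stops.

Distinct exits receive disjoint sets of pairs, since $d=0$ between them. In (b), the pairs given away differ from those of the retained points $q^0(u)$, since $d_{02}=0$ and $d_{01}=b$. In a call at $z$, the caller retains $(t,p(w)_t)$ whenever $w\not\sim_t z$. Installation replaces all the other strings on $I(\gamma)$ by returned strings, and the caller holds these by the third rule. Here it matters that $r_0$ uses $q^1$ only outside $I_b$. During $\Make(\gamma\kappa)$, the input strings at the coordinates of $\kappa$ are neither changed nor given away before the final sealing. This covers everything except firing.

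Suppose $\nu$, with context $\gamma$, fires on account of a node $\mu$ with base $p$, and let $t\in I(\gamma)$. If $t$ belongs to the context of $\mu$, then $\mu$ holds $(t,p_t)$, as it has not yet acted. Otherwise consider the step from parent to child, between $\nu$ and $\mu$, at which the entry of $t$ leaves the context. By Lemma \ref{basic}(1), the $t$-string does not change after that step.

If the step is an exit that shortens the context, then the exit holds $(t,p_t)$ and never uses it. If the step is a call, it was made inside a run of $\Make(\delta)$, where $\delta$ ends with the entry of $t$, and $p_t$ is an input string of that run. Since $\mu$ is live, the run is still waiting, so the caller holds $(t,p_t)$. No earlier firing took the pair from either of these holders, for that would have stopped the holder and all its descendants. In every case the holder is a proper descendant of $\nu$, and it is now stopped.
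\end{proof}

\subsection*{Choosing a path}
Fix $X\in\mb x$ and $L$ as in Theorem \ref{main}, with $0\neq1$. For the first assertion it is enough to obtain $\mb g\leq\mb x$. Strictness, and the case of a one-element busl, then follow by adjoining a new top.

Since the presentation decides zero, $X'$ can list names for all the nonzero elements $a_0=1,a_1,\dots$ of $L$, possibly with repetitions. At stage $n$, adopt the rule ``$B$ implies $i$'' for $i\leq n$ and $\emptyset\neq B\subseteq\{0,\dots,n\}$ if either $B=\{0\}$, or the inequality $a_i\leq\bigvee_{j\in B}a_j$ has been enumerated by that stage. Let $P_n$ be the lattice of subsets of $\{0,\dots,n\}$ closed under these rules. Taking closures gives admissible maps $\alpha_n:P_{n-1}\to P_n$.

The maps $\lambda_n:P_n\to L$ given by $\lambda_n(B)=\bigvee_{j\in B}a_j$ preserve joins, commute with the $\alpha_n$, and together cover $L$. Moreover, $\lambda_n(B)\leq\lambda_n(B')$ iff the same inequality holds between the images of $B$ and $B'$ in some later $P_m$. Fix an $X$-recursive approximation to the sequence $(P_n,\alpha_n)$. Each approximation may be assumed to be a sequence of admissible maps starting from $P_0=\{0,1\}$.

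The contexts on the path will follow a \emph{plan}, divided into consecutive blocks. Block $n$ has three parts.
\begin{enumerate}
\item A plain entry carrying the current guess at $(P_n,\alpha_n)$. For $n=0$ this is $\kappa_0$.
\item One position for each task $\Diag(e,s,t)$ with $e\leq n$ that makes sense for the context ending in part (1). These positions come in a fixed order. Each is filled either by the entry of the task's own simple call or by the plain entry that the task finally creates.
\item A sequence of \emph{attempts}, beginning with $(\Phi_n,o)$. The position of an attempt $(\Psi,t)$ is filled either by a splitting entry $(\Psi,t)$ or by the entry of a call made for that splitting entry in step (2) or (4) of clause (c). The block ends there, unless the position is filled by a pair call for $(\Psi,t,b)$ with $b\neq0$. In that case the next attempt is $(\Delta,t')$, defined as follows.
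\end{enumerate}
Let $t'$ be a coordinate of type $b$ in the context preceding the call entry. With oracle $Z$ and argument $m$, the functional $\Delta$ searches for an offer $(q^1,q^2)$ to this entry such that $q^1_{t'}\prec Z$ and $\Psi^{q^1_t}(m)\cv$, and outputs the first value found. The types of successive attempts decrease strictly, so each block is finite.

The path $\nu_0,\nu_1,\dots$ starts at the root. At step $k$, an entry in the context of $\nu_k$ is \emph{spoiled} if it opens a block and disagrees with the $k$th approximation, or if it belongs to a call that has returned by time $k$. If there is a spoiled entry, the \emph{desired instruction} removes the first one and all later entries. Otherwise it is the instruction for filling the next position of the plan.

At a $\Branch$ or $\Diag$ node, follow the program of the node. At each call that is met, either \emph{wait} for its return, or \emph{enter} it by taking the called child as $\nu_{k+1}$. The choice is specified below. If a $\Diag$ program is followed to its end, move to its final child. If a $\Branch$ program is followed to its end, move to an exit. The $j$th exit taken has bit $X(j)$. For even $j$ its instruction is the desired one, if that is available. In all other cases its instruction is to do nothing, with one exception in the jump construction below.

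The choice between waiting and entering is made so that the following holds.
\begin{quote}
$(\dagger)$ Every call that is met and never returns is entered. For each context $\gamma$, if all the calls from $\gamma$-frames that are met do return, then only finitely many of them are entered.
\end{quote}

For GH$_1$ degrees this is arranged by the recursion theorem, in the manner of \cite{Jo}. Let $H(\gamma)$ say that the procedure being defined meets a call from a $\gamma$-frame which never returns. Uniformly in an index for the procedure, even a partial one, $H$ is r.e.\ in $X\oplus K$. It is therefore recursive in $X'$ and has an $X$-recursive approximation $H_m$. By the recursion theorem the procedure may use this approximation.

On meeting a call from a $\gamma$-frame at step $k$, search for $m\geq k$ such that either the call has returned by time $m$, or $H_m(\gamma)$ holds. Wait in the first case, and otherwise enter. If the call never returns then $H(\gamma)$ is true, so the search ends and the call is entered. If $H(\gamma)$ is false, then no such call is entered at large $k$. Thus $(\dagger)$ holds, and by Lemma \ref{basic}(2) the path is infinite and recursive in $X$.

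For the assertion about the jump, where $K\leq_T X$, use $K$ instead to enter exactly the calls that never return. Also, at odd-numbered exits use the instruction $\Watch(e)$, if available, for the least $e$ not yet watched on the path. At a watching node ask $K$ whether it ever fires. Move to the second child if it does, and to the first child otherwise. In neither version of the construction is a node on the path ever stopped.

\begin{lem}\label{limit}
The path takes infinitely many exits. Its contexts converge, position by position, to an infinite sequence of entries, called \emph{permanent}. This sequence follows the plan for the true $(P_n,\alpha_n)$, and the calls with permanent entries never return.
\end{lem}

\begin{proof}
Splitting entries are added only at exits, and entering a call from a $\Branch$ node removes at least one. All children of $\Diag$ and $\Watch$ nodes have task $\Branch$. Hence there are infinitely many exits, and an instruction that is desired at all large steps is eventually carried out.

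Suppose the entries of $\gamma$ are permanent. Whether a given entry is spoiled is eventually constant. If some entry of $\gamma$ were spoiled at all large steps, a fixed instruction would eventually remove the first such entry. So eventually none is spoiled.

Consider the position after $\gamma$. If the path meets a call from a $\gamma$-frame that never returns, then it enters that call. The new entry is never spoiled, so it could be removed only together with an entry of $\gamma$. Removed entries never reappear, so it is permanent.

Otherwise, by $(\dagger)$, the path eventually enters no more calls from $\gamma$-frames. Go to a later step by which the relevant approximations have settled and the entries of $\gamma$ are no longer spoiled. An entry then occupying the position is either permanent or eventually removed. If the position becomes vacant, a fixed instruction is desired until it is filled. If this instruction assigns a $\Diag$ task, the program is followed to its end. The entry so obtained is never spoiled or displaced.
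\end{proof}

\subsection*{Verification}
For each coordinate $t$ of a permanent entry, let $G_t$ be the union of the $t$-strings of the bases on the path. Every late exit lengthens this string, so $G_t\in\omega^\omega$. Put $G=G_o$; then $G\leq_T X$. Let $[t]\in L$ be the image under $\lambda_n$ of the type of $t$ in block $n$, for any large $n$. The elements $[t]$ are exactly the nonzero elements of $L$, and $[o]=1$.

\begin{lem}\label{join}
If $[s]\leq[t_1]\vee[t_2]$, then $G_s\leq_T G_{t_1}\oplus G_{t_2}$.
\end{lem}

\begin{proof}
Choose a permanent context $\delta$ in which $|s|\leq|t_1|\vee|t_2|$. Enumerate the points $q$ of frames with context extending $\delta$ such that $q_{t_1}\prec G_{t_1}$ and $q_{t_2}\prec G_{t_2}$. Lemma \ref{coherent}, applied to a late base on the path, gives $q_s\prec G_s$. The bases of late exits on the path are such points, and their $s$-strings are arbitrarily long.
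\end{proof}

\begin{lem}\label{outcome}
Let $\kappa$ be a permanent entry.
\begin{enumerate}
\item If $\kappa$ belongs to a simple call, then no base on the path has the property sought by the call.
\item Suppose $\kappa$ belongs to a pair call for $(\Psi,t,b)$ and $\Psi^{G_t}$ is total. If $b=0$, then $\Psi^{G_t}$ is recursive. If $b\neq0$, then $\Psi^{G_t}=\Delta^{G_{t'}}$, with $\Delta$ and $t'$ as in the plan.
\item If $\kappa$ is a splitting entry $(\Psi,t)$ and $\Psi^{G_t}$ is total, then $\Psi^{G_t}\equiv_T G_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $\kappa$ is a call entry. Apply Lemma \ref{basic}(4) to the runs of $\Make$ that produce late exits on the path. This shows that for each base $p$ on the path there is an offer $(r^1,r^2)$ to $\kappa$ with
\[
p\preceq r^1,\qquad p\preceq r^2,\qquad r^1_s\prec G_s\ \text{ for all }s\in I_b.
\]
Since the call never returns, (1) follows.

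For (2), call an offer $(q^1,q^2)$ \emph{good} if $q^1_s\prec G_s$ for all $s\in I_b$. If $b=0$, every offer is good. If $b\neq0$, Lemma \ref{coherent} shows that an offer is good iff $q^1_{t'}\prec G_{t'}$. By the preceding paragraph, for each $m$ there is a good offer with $\Psi^{q^1_t}(m)\cv$. Given any such offer, choose a base $p$ on the path which extends $q^1$ on $I_b$ and has $\Psi^{p_t}(m)\cv$. Choose an offer with $r^2\succeq p$. If $\Psi^{q^1_t}(m)\neq\Psi^{G_t}(m)$, these two offers would make the call return. So every good offer gives only correct values, which proves (2).

For (3), let $\hat t$ be the coordinate of $\kappa$ with the same type as $t$. Let $q$ be a point of a frame whose context contains $\kappa$, and suppose $\Psi^{q_t}\subseteq\Psi^{G_t}$. The claim is that $q_{\hat t}\prec G_{\hat t}$.

If not, let $\sigma$ be the longest common initial segment of $q_{\hat t}$ and $G_{\hat t}$. By Lemma \ref{once}, the next symbols of both were appended by the same frame, and its context contains $\kappa$. This frame has points $p(u)$, $p(v)$ with $p(u)_{\hat t}\preceq q_{\hat t}$, $p(v)_{\hat t}\prec G_{\hat t}$ and $u\not\sim_{\hat t}v$. As $t$ and $\hat t$ have the same type, $u\not\sim_t v$, and Lemma \ref{coherent} gives $p(u)_t\preceq q_t$ and $p(v)_t\prec G_t$. By Lemma \ref{basic}(3), $\Psi^{q_t}$ conflicts with $\Psi^{G_t}$, a contradiction.

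The points $q$ under consideration can be enumerated from $\Psi^{G_t}$, and they include the bases of all late exits on the path. So $G_{\hat t}\leq_T\Psi^{G_t}$. Finally, $G_t\equiv_T G_{\hat t}$ by Lemma \ref{join}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mb g=\deg G$. By Lemma \ref{join}, the assignment $0\mapsto\mb 0$, $[t]\mapsto\deg G_t$ is a well-defined map from $L$ to $[\mb 0,\mb g]$ that preserves joins.

Suppose $[s]\not\leq[t]$, and fix $e$. Every sufficiently late block has a position for $\Diag(e,s,t)$. If its permanent entry is a call entry, then $\Phi_e^{G_t}$ is partial by Lemma \ref{outcome}(1). If the entry is plain, then the task made $\Phi_e^{G_t}$ conflict with $G_s$. So $G_s\not\leq_T G_t$. The same argument with $t=*$ shows that no $G_s$ is recursive. Hence the map is an embedding.

Suppose $\Phi_n^G$ is total. By Lemma \ref{outcome}(2), each attempt $(\Psi,t)$ in the permanent block $n$ satisfies $\Psi^{G_t}=\Phi_n^G$. By Lemma \ref{outcome}(1), the last entry of the block does not belong to a simple call. So it is either a splitting entry, and then $\Phi_n^G\equiv_T G_t$, or it belongs to a pair call with $b=0$, and then $\Phi_n^G$ is recursive. Hence the map is onto.

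Now let $K\leq_T X$ and use the second version of the path. For each $e$ there is a node $\nu$ on the path with task $\Watch(e)$. If $\nu$ fires, then $e\in G'$. Suppose it does not. All later nodes on the path are live for $\nu$, since only calls that never return are entered. If $e\in G'$, one of them would cause $\nu$ or an earlier watching node to fire, and so would be stopped. This is impossible. Thus $e\in G'$ iff $\nu$ fires, and $G'\leq_T X$.

Finally, $G\oplus K$ computes the path. The oracle $K$ determines every move except the choice among the exits of a node, and these have pairwise incomparable $o$-strings. The bits of the exits taken spell out $X$. Therefore $X\leq_T G\oplus K\leq_T G'\leq_T X$.
\end{proof}

Some of these devices have older counterparts. The sets $(S,d)$ are finite lattice tables, and installation plays the role of the transfer of extensions between branches in \cite[Chapter XII]{Le}. The description of $L$ as a direct limit along homomorphisms is taken from \cite{KH,KHt}. Those constructions use homogeneous tables. Here steps (1) and (3) of clause (c) do the work of the meet and homogeneity interpolants.

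\section{Proof of the counterexample}\label{neg}

The idea is that a degree coding $X''$ in the recursiveness of its predecessors can be made to compute a fast-growing function. It does so by waiting for a predecessor to deviate from a recursive function.

The forcing is that of Jockusch and Soare \cite{JS}, relative to $K$. Conditions are the nonempty $\Pi^0_1(K)$ subclasses of
\[
\mathcal N=\{Y\in2^\omega: Y(k)\neq\Phi_k^K(k)\text{ whenever }\Phi_k^K(k)\cv\}.
\]
\emph{Generic} means generic for arithmetical statements. Every condition has a generic member. An arithmetical statement true of a generic $Y$ is true of all generic members of some condition containing $Y$. Write $X=K\oplus Y$, and note that $X>_T K$ for $Y\in\mathcal N$.

By Lemma \ref{code}, $L(X'')$ is $\Sigma^0_2(\deg X)$-presentable. It will be shown that for generic $Y$ it is not isomorphic to any $[\mb 0,\mb g]$ with $\mb g\leq\deg X$.

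Suppose otherwise. By (F1), such a $\mb g$ has $\mb g''\leq\deg X'$. Apply Lemma \ref{code}(3) to the standard presentation, and combine Lemma \ref{code}(1) with (F2). This gives functionals $\Gamma,\Lambda,\Xi$ and a condition $Q$ such that every generic $Y\in Q$ satisfies the following.
\begin{enumerate}
\item[(A)] $G=F(Y):=\Gamma^X$ belongs to $2^\omega$, and $f=\Lambda^{G''}=\Xi^{X'}$ is total.
\item[(B)] For every $n$, the function $\Phi^G_{f(n)}$ is total, and it is recursive iff $n\in X''$.
\item[(C)] Every function recursive in $G$ is eventually less than $m_K$.
\end{enumerate}
A $\Pi^0_1(K)$ subclass of $Q$ with no generic member is empty. In particular, $F$ is a total map from $Q$ to $2^\omega$.

\begin{lem}\label{inj}
$F$ is injective on $Q$.
\end{lem}

\begin{proof}
Otherwise there are disjoint conditions $Q_0,Q_1\subseteq Q$ whose images meet. By compactness $F[Q_1]$ is $\Pi^0_1(K)$. So $Q_0\cap F^{-1}(F[Q_1])$ is a condition, and the image of every condition inside it meets $F[Q_1]$. The same holds with the indices exchanged. Hence $Q_0$ and $Q_1$ can be shrunk alternately to meet all the required dense sets, while their images continue to meet. This yields distinct generic members of $Q$ with the same image $G$. But by (A) and (B), $G$ determines $f$, hence the set $X''$, hence $Y$.
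\end{proof}

The next step is a coding device due to Ku\v cera \cite{Ku}. Given an index for a $\Pi^0_1(K)$ class $R\subseteq\mathcal N$ and a string $\sigma$, one can compute $k(\sigma)\geq|\sigma|$ such that, if $R\cap[\sigma]\neq\emptyset$, both values of $Y(k(\sigma))$ occur in $R\cap[\sigma]$. Indeed, by the recursion theorem choose $k\geq|\sigma|$ so that $\Phi^K_k(k)$ searches for $j<2$ such that no $Y\in R\cap[\sigma]$ has $Y(k)=j$, and outputs $1-j$. If the search succeeds, then $R\cap[\sigma]$ is empty, by the definition of $\mathcal N$.

The empty string is the \emph{position} of level $0$. If $\sigma$ is a position of level $m$, its extensions of length $k(\sigma)+1$ are positions of level $m+1$. The \emph{$m$th move} of $Y$ is $Y(k(\sigma))$, where $\sigma\prec Y$ is the position of level $m$. Let $E_R$ be the class of $Y$ whose even-numbered moves are almost all $0$. It is $\Sigma^0_2$, uniformly in the index for $R$.

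\begin{lem}\label{switch}
There are a condition $R\subseteq Q$ and an index $e$ such that $C(Y)=\Phi_e^{F(Y)}$ is total for all $Y\in R$, and for generic $Y\in R$ the function $C(Y)$ is recursive iff $Y\in E_R$.
\end{lem}

\begin{proof}
Let $\tau$ range over the minimal binary strings with $\Xi^\tau(n)\cv$. Let $R_{n,\tau,s}$ consist of the $Y\in Q$ such that $\tau\prec X'$, and $s$ is the least stage by which every $i$ with $\tau(i)=1$ has entered $X'$. These classes are uniformly $\Pi^0_1(K)$. For fixed $n$ they are disjoint and cover the generic members of $Q$. By the recursion theorem there is $n$ such that, for every $Y$,
\[
n\in X''\iff\exists\tau,s\ \bigl(Y\in R_{n,\tau,s}\cap E_{R_{n,\tau,s}}\bigr),
\]
since the right side is uniformly $\Sigma^0_2(X)$. Take a nonempty $R=R_{n,\tau,s}$, and put $e=\Xi^\tau(n)$. The assertions for generic $Y$ follow from (B). Totality extends to all of $R$, because divergence at a given argument defines a $\Pi^0_1(K)$ class.
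\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $R$ and $e$ as in Lemma \ref{switch}. For a position $\sigma$ of odd level $2\langle i,j\rangle+1$, put $i(\sigma)=i$. By Lemma \ref{inj} and compactness, $K$ can find a clopen set $U_\sigma$ such that for all $Y\in R$,
\[
F(Y)\in U_\sigma\iff \sigma\prec Y\text{ and }Y(k(\sigma))=1 .
\]
Let $U_{\sigma,s}$ be given by a recursive approximation to the code of $U_\sigma$.

A $K$-recursive strategy, prescribing the next move from each position, is now described in rounds. Round $i$ begins by playing $0$ until a position $\sigma$ of odd level $m$ with $i(\sigma)=i$ is reached. Choose $w$, larger than $i$ and than the code of $\sigma$, such that $U_{\sigma,s}=U_\sigma$ for all $s\geq w$. Put $\ell=m_K(w)$. By compactness, find $m'>m$ and a finite table that gives $C(Y)\restriction\ell$ from the position of level $m'$, for all $Y\in R$.

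Let $\rho$ be the following schedule of moves. At level $m$ it plays $1$, and at levels strictly between $m$ and $m'$ it plays $0$. From level $m'$ on, it plays $1$ at even levels and $0$ at odd levels. Using $K$, search for one of the following:
\begin{enumerate}
\item[(i)] an argument at which $\varphi_i$ diverges;
\item[(ii)] a level $m''>m'$ such that $C(Y)$ conflicts with $\varphi_i$ for every $Y\in R\cap[\sigma]$ that follows $\rho$ at the levels in $[m,m'')$.
\end{enumerate}
Condition (ii) asserts that a $\Pi^0_1(K)$ class is empty, so it is r.e.\ in $K$. To see that the search ends, suppose $\varphi_i$ is total. Consider the $Y\in R\cap[\sigma]$ that follow $\rho$ forever and satisfy $C(Y)=\varphi_i$. They form a $\Pi^0_1(K)$ class disjoint from $E_R$. By Lemma \ref{switch} this class has no generic member, so it is empty. Compactness now gives (ii).

If (i) is found, play $0$ and end the round. If (ii) is found, follow $\rho$ until the position of level $m'$ is reached. If the string $C(Y)\restriction\ell$ given by the table conflicts with $\varphi_i$, end the round. Otherwise follow $\rho$ until level $m''$ is reached, and then end the round. In this last case call the round \emph{long}.

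The members of $R$ that obey the strategy form a $\Pi^0_1(K)$ class. It is nonempty, since both moves are possible from every position extendible in $R$. Take a generic member $Y$, and put $G=F(Y)$. Round $i$ ensures that $C(Y)\neq\varphi_i$. So $C(Y)$ is not recursive, and $Y\notin E_R$. The move $1$ occurs at even levels only in long rounds, so there are infinitely many long rounds.

Define $h$ recursively in $G$ as follows. Given $w$, for each position $\sigma$ of odd level with code at most $w$, find the least $s\geq w$ such that either $G\notin U_{\sigma,s}$, or a conflict between $\Phi_e^G$ and $\varphi_{i(\sigma)}$ at an argument below $s$ appears within $s$ steps. Let $h(w)$ be the maximum of $w$ and these numbers.

Each search ends. This is clear if $G\notin U_\sigma$. If $G\in U_\sigma$, then the strategy played $1$ at $\sigma$, so round $i(\sigma)$ produced a conflict between $C(Y)$ and $\varphi_{i(\sigma)}$. Thus $h$ is total.

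Let $\sigma,w,\ell$ come from a long round $i$. Then $G\in U_{\sigma,s}$ for all $s\geq w$, and $C(Y)$ does not conflict with $\varphi_i$ below $\ell$. Hence $h(w)>\ell=m_K(w)$. Since $w>i$, this happens for infinitely many $w$, contradicting (C).
\end{proof}

\end{document}
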